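# Semiclassical trace formulae for systems with spin-orbit interactions of Thomas type: periodic orbits on the mode conversion surface

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the strong-coupling trace formula for spin ½ to periodic orbits on which a Thomas spin-orbit field vanishes, a case left open by Amann and Brack (2002). We treat spherical potentials and deformed potentials with a flat interior. On the mode conversion surface, spin transport is governed by a Dirac equation on the equipotentials, whose propagator supplies the missing amplitudes. This explains the unperturbed period in the level density of the spherical oscillator and gives a trace formula that includes self-retracing orbits in deformed systems. For diameter orbits we also derive the crossover from weak to strong coupling.

## 1 Introduction

Periodic orbit theory (POT) expresses the oscillating part of a quantum level density as a sum over closed classical orbits [1, 2]. Its use in nuclei requires a spin-orbit interaction, for which two limits are established. In the weak-coupling limit (WCL) of Bolte and Keppeler [3], the spin precesses along unperturbed orbits. In the strong-coupling limit (SCL) of Littlejohn and Flynn [4] and Frisk and Guhr [5], it follows the spin-orbit field adiabatically and changes the orbits.

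Amann and Brack [6] tested both limits. For a three-dimensional oscillator with a Thomas interaction, they obtained an SCL trace formula from orbits on which the field never vanishes. They also identified two obstacles. First, on self-retracing orbits the WCL gives only a spin factor 2, while the SCL is singular at the turning points. This is an instance of mode conversion (MC). Second, the exact level density of the spherical oscillator contains a term with the unperturbed period $T_0$, which no SCL orbit explains. They suspected straight-line orbits lying in the MC surface, but could not treat them.

The extended phase space approach [7, 8] subsequently gave regular equations of motion by introducing a classical spin. It has been used to classify orbits in nuclear models, including orbits of period $T_0$ [9]. Trace formulae are also known for matrix Hamiltonians with eigenvalues of constant multiplicity [10], and transversal passages through conical crossings are described by Landau–Zener theory [11, 12]. The Thomas interaction, however, violates transversality at every turning point. We know of no derivation of the amplitudes of these orbits for spin ½ at fixed strong coupling.

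In the present paper we derive them for potentials with parallel equipotential surfaces. The main result is the trace formula (3) with the amplitudes (25) and (27), for deformed potentials with a flat interior. Every reflection at oblique incidence splits an orbit into two branches. Every reflection at normal incidence is diffractive and reduces the amplitude by one power of $\hbar$. The local mechanism of the latter is conical refraction, analysed for wave equations by Ludwig [13] and by Melrose and Uhlmann [14]. The organization of the orbit sum is borrowed from the theories of diffractive orbits [15] and ray splitting [16].

Our derivations are semiclassical in the usual sense of POT. We use WKB expansions, ray theory and stationary phase, and give the orders of the neglected terms. All checks are analytical.

The paper is organized as follows. Secs 2 and 3 collect the tools and describe the MC surface. Sec 4 treats spherical potentials and sec 5 deformed ones. In sec 6 we follow a diameter orbit from weak to strong coupling.

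## 2 Trace formulae and transfer operators

We divide the level density into a smooth and an oscillating part,

$$g(E)=\tilde g(E)+\delta g(E).\tag{1}$$

The orbits crossing a surface of section are generated by Bogomolny's transfer operator $\mathcal T(E)$, which propagates flux-normalized waves from one crossing to the next [17]:

$$\delta g(E)=\frac1\pi\,\mathrm{Im}\,\frac{d}{dE}\sum_{n\ge1}\frac1n\,\mathrm{tr}\,\mathcal T^n .\tag{2}$$

Suppose that a periodic orbit contributes $F_{po}\exp(iS_{po}/\hbar-i\pi\sigma_{po}/2)$ to the trace for each of its distinct starting points. Differentiating the rapid phase, with $dS_{po}/dE=T_{po}$, gives

$$\delta g(E)\simeq\sum_{po}w(T_{po})\,\frac{T_{ppo}}{\pi\hbar}\,\mathrm{Re}\Big[F_{po}\,e^{\,iS_{po}/\hbar-i\pi\sigma_{po}/2}\Big].\tag{3}$$

Here $T_{ppo}$ is the primitive period and $\sigma_{po}$ the Maslov index. The factor $w$ results from coarse-graining over an energy range of order $\hbar$. We take it to have compact support, so that only bounded periods enter, and omit it below. For an isolated orbit without spin, $F_{po}=|\det(M_{po}-1)|^{-1/2}$, where $M_{po}$ is the stability matrix.

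## 3 Periodic orbit theory with a Thomas interaction

We consider a particle of unit mass with

$$\hat H=\tfrac12\hat{\mathbf p}^2+V(\mathbf r)+\varepsilon\,\boldsymbol\sigma\cdot\hat{\mathbf C},\qquad \hat{\mathbf C}=\nabla V\times\hat{\mathbf p}.\tag{4}$$

The constant $\varepsilon=\hbar\kappa$ is called $\bar\kappa$ in [6]. We take $\varepsilon>0$; the other sign is treated in the same way. The spin-independent part is denoted by $H_0$.

### 3.1 Weak and strong coupling limits

In the WCL, $\varepsilon=O(\hbar)$. The spinless amplitude is then multiplied by $\mathrm{tr}\,d(T_{po})$, where [3]

$$i\hbar\,\dot d=\varepsilon\,\boldsymbol\sigma\cdot\mathbf C\;d,\qquad d(0)=1.\tag{5}$$

In the SCL, $\varepsilon$ is fixed as $\hbar\to0$. Where $\mathbf C\ne0$, the orbits are those of

$$H_\nu=H_0+\nu\varepsilon|\mathbf C|,\qquad\nu=\pm1,\tag{6}$$

and the spin points along $\mathbf m=\nu\mathbf e$, with $\mathbf e=\mathbf C/|\mathbf C|$.

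We recall the associated phase [4, 5] in order to fix its sign. Write the interaction as $\mathbf A\cdot\hat{\mathbf p}$ with $\mathbf A=\varepsilon\,\boldsymbol\sigma\times\nabla V$. Insert $\psi=\rho\chi e^{iS/\hbar}$, with real $\rho$ and a normalized eigenspinor $\chi$. The imaginary part of the transport equation is $\mathrm{Im}\,\chi^\dagger(\mathbf p+\mathbf A)\cdot\nabla\chi=0$, or

$$\mathrm{Im}\,\chi^\dagger\dot\chi+\mathrm{Im}\sum_j(\chi^\dagger A_j\chi_\perp)(\chi_\perp^\dagger\partial_j\chi)=0 .$$

Choose local axes with $\mathbf m$ along $z$ and $\nabla V$ along $x$. The second term equals $\frac12\varepsilon V_x\,\partial_zm_x$. Differentiating $\mathbf m\cdot\nabla V=0$ turns it into $-\frac12\varepsilon V_{zz}$. Thus $\chi$ is parallel transported, which gives the Berry phase, and acquires in addition the factor $e^{i\varphi}$ with

$$\varphi=\frac\varepsilon2\int\mathbf e\cdot V''\mathbf e\;dt .\tag{7}$$

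### 3.2 The mode conversion surface

Where $\nabla V\neq0$, the MC surface $\mathbf C=0$ consists of the points with $\mathbf p=\lambda\nabla V$. The components of $\hat{\mathbf C}$ are derivatives tangent to the equipotentials, and so are their commutators. Hence $\{C_i,C_j\}=0$ on the MC surface, and the rate of change of $\mathbf C$ there is determined by $H_0$ alone:

$$\dot{\mathbf C}=(V''\mathbf p)\times\mathbf p=\tfrac12\lambda^2\,\nabla|\nabla V|^2\times\nabla V .\tag{8}$$

At a turning point $\lambda=0$, so the Landau–Zener condition $\dot{\mathbf C}\ne0$ fails for every potential.

Eq (8) also shows that the MC surface is invariant precisely when $|\nabla V|$ is constant on each equipotential, that is, when the equipotentials are parallel. This is the case we study. It includes all spherical potentials. It is also the geometry of the deformed Woods–Saxon potential, which is defined through the distance from the nuclear surface [18].

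## 4 Spherical potentials

### 4.1 Contribution of the diameters

Let $V$ be analytic in $r^2$, with $V'(r)>0$ for $r>0$, and let the motion at energy $E$ be bounded. The operator $\boldsymbol\sigma\cdot\hat{\mathbf L}/\hbar+1$ is conserved. It is the Dirac operator of the unit sphere, with eigenvalues $K=\pm1,\pm2,\dots$ of degeneracy $2|K|$, and $l+\frac12=|K-\frac12|$. With $L=\hbar|K-\frac12|$ and $\Lambda=\hbar(K-1)$, the radial WKB condition is

$$\oint q\,dr=2\pi\hbar\left(n+\tfrac12\right),\qquad q^2=2\Big(E-V-\varepsilon\Lambda\frac{V'}r\Big)-\frac{L^2}{r^2}.\tag{9}$$

For small $L$, take one contour around the allowed interval, its mirror image and the pole at $r=0$. It stays away from all singularities as $L\to0$. Its action $\Phi$ is therefore analytic in $L^2$ and $\Lambda$, and higher WKB orders change it only by $O(\hbar^2)$. The pole contributes $2\pi L$, so that

$$\oint q\,dr=\tfrac12\Phi-\pi L,\qquad \Phi=S-\theta\Lambda+O(L^2+\Lambda^2),\qquad\theta=\varepsilon\int_0^T\frac{V'}r\,dt .\tag{10}$$

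Here $S$ and $T$ are the action and period of the unperturbed diameter orbit. Poisson summation over $n$ gives, for the states of small $L$,

$$g(E)\simeq\sum_K2|K|\,\frac{\partial_E\Phi}{4\pi\hbar}\sum_m(-1)^m\,e^{\,im(\Phi/2\hbar-\pi|K-1/2|)} .\tag{11}$$

Stationary points of the sum over $K$ give the usual tori. The diameters come from $K=0$, as in the spinless case [19].

For odd $m$ we have $e^{-i\pi m|K-1/2|}=i^m(-1)^K\,\mathrm{sign}\,K$. The sign converts $|K|$ into $K$, so the summand has no kink and $K=0$ contributes nothing.

For $m=2k$ the same factor is $(-1)^k$, and the kink remains. The second difference of $2|K|$ is $4\delta_{K0}$. Two summations by parts thus give, as a distribution in $\phi$,

$$\sum_K2|K|\,e^{-i\phi K}=-\frac1{\sin^2(\phi/2)},\qquad\phi\notin2\pi\mathbb Z .\tag{12}$$

In (11) we have $\phi=k\theta$. The remaining $K$ dependence enters through $\hbar K$ and $\hbar K^2$ and gives relative corrections $O(\hbar)$. For $k\theta\notin2\pi\mathbb Z$ we obtain

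$$\delta g_{dia}(E)\simeq\frac T{2\pi\hbar}\sum_{k\ge1}\frac{(-1)^{k+1}}{\sin^2(k\theta/2)}\,\cos\Big(\frac{kS}\hbar+k\theta\Big).\tag{13}$$

The diameters keep their unperturbed action and period at any coupling. Their amplitude is the trace (12) of a Dirac propagator on the sphere.

### 4.2 Harmonic oscillator

For $V=\frac12\omega^2r^2$ we have $T=T_0=2\pi/\omega$, $S=ET_0$ and $\theta=2\pi x$, where $x=\varepsilon\omega<1$. In units of $\hbar\omega$ the exact levels are $2n+1+|K-\frac12|+x(K-1)$. Their partition function is

$$Z(\beta)=\frac{e^{\beta x}}{4\sinh\beta}\left[\frac{e^{\beta/2}}{\sinh^2\frac{\beta(1+x)}2}+\frac{e^{-\beta/2}}{\sinh^2\frac{\beta(1-x)}2}\right].\tag{14}$$

For irrational $x$, the residues of $Ze^{\beta E}$ at $\beta=\pm2\pi ik$ add up to

$$(-1)^{k+1}\,\frac{\cos 2\pi k(E+x)}{\sin^2(\pi kx)},$$

and those at odd multiples of $i\pi$ vanish. Eq (13) is therefore exact for the oscillator. This confirms the surmise of [6] about the origin of the $T_0$ term.

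The expression printed in [6] has the same phase and the same dependence on $x$, but half this amplitude. Our normalization is checked by (14), which at $x=0$ equals $2/(2\sinh\frac\beta2)^3$.

## 5 Deformed potentials with a flat interior

### 5.1 The model

Let $\Sigma$ be the surface of a smooth, strictly convex core of arbitrary shape, and let $s$ be the distance from it, positive outside. We take

$$V=f(s),\qquad f=0\ \ (s\le0),\qquad f'>0\ \ (s>0).\tag{15}$$

The profile $f$ is smooth, and $f'$ is increasing near $s=0$. We assume that the motion at energy $E$ is bounded and put $p_0=\sqrt{2E}$. This is a deformed Woods–Saxon potential with its inner tail cut off. Since $\mathbf C\equiv0$ in the core, the adiabatic condition fails on every orbit that enters it.

In the layer $s>0$ we use coordinates $(s,y)$, with $y\in\Sigma$, and conjugate momenta $(q,P)$. Let $\mathbf n$ be the outer normal and $W$ the curvature matrix of $\Sigma$. The tangential momentum at height $s$ is $P_s=(1+sW)^{-1}P$, and $\mathbf C=f'(s)\,\mathbf n\times P_s$.

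Writing $\psi=J^{-1/2}u$ with $J=\det(1+sW)$, we find exactly

$$\hat H=\hat h+\hbar\varepsilon f'(s)D_s+\hbar^2B_s,\qquad\hat h=-\tfrac12\hbar^2\partial_s^2+f(s),\tag{16}$$

where

$$D_s=-iJ^{1/2}\,\boldsymbol\sigma\cdot(\mathbf n\times\nabla)\,J^{-1/2}.$$

The operator $D_s$ is of Dirac type on the equipotential. The operator $B_s$ is scalar, tangential and of second order, with leading part $-\frac12\Delta_s$. Neither contains $\hbar$.

With $\Sigma$ as surface of section, $\mathcal T=\mathcal G\mathcal R$. The free flight along a chord of length $\ell(y,y')$ leaves the spin unchanged and has the kernel

$$\mathcal G(y',y)=\frac1{2\pi i\hbar}\,\big|\det\partial_y\partial_{y'}(p_0\ell)\big|^{1/2}\,e^{ip_0\ell/\hbar}.\tag{17}$$

It remains to find the reflection operator $\mathcal R$ of the layer. Hamilton's equations give $\dot P=O(|P|)$, so oblique rays stay oblique and normal rays stay normal. The two cases can be treated separately.

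### 5.2 Oblique reflections

For $P\ne0$ both Hamiltonians $H_\nu=H_0+\nu\varepsilon f'|P_s|$ are smooth across $\Sigma$, and the direction $\mathbf e$ has a limit there. Only the gap closes. We define $s_\hbar$ by $f'(s_\hbar)=\hbar^{2/3}$, so that $s_\hbar\to0$ with $\hbar$.

For $0<s<s_\hbar$, the interaction changes the momentum by $O(\hbar^{2/3})$. Its second-order effect on the phase is $O(\hbar^{1/3})$, and (5) applies. In the spin frame that follows $\mathbf e(t)$, the two components $\alpha$ obey

$$i\dot\alpha=\big[(\varepsilon|\mathbf C|/\hbar)\,\sigma_z+O(1)\big]\alpha .$$

The first term supplies the differences between the actions of $H_\pm$ and $H_0$. The second acts for a time $O(s_\hbar)$ and changes $\alpha$ by that amount.

For $s>s_\hbar$, the coupling between the components oscillates with frequency $2\varepsilon|\mathbf C|/\hbar$. One integration by parts bounds the transition amplitude by $O(\hbar/f'(s_\hbar))=O(\hbar^{1/3})$, and sec 3.1 applies.

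Hence $\mathcal R$ is a sum of two ordinary semiclassical operators, one for the reflection map of each $H_\nu$. They carry the spin matrices

$$d=e^{i\varphi}\,\chi_{out}\,\chi_{in}^\dagger ,\tag{18}$$

up to errors $O(s_\hbar+\hbar^{1/3})$. Here $\chi$ is parallel transported along $\nu\mathbf e(t)$, and $\varphi$ is given by (7).

### 5.3 Normal reflections

**a) Transport equation**

Let $\tau$ be the time along the radial orbit of $h$. By the one-dimensional normal form [20], $\hat h-E$ is unitarily equivalent to $-i\hbar\partial_\tau$ near this orbit, including its turning point. The transformation acts on $s$ only, and functions of $s$ transform according to the classical map. It relates the incoming and outgoing waves by the WKB factor $e^{iS_r/\hbar-i\pi/2}$, where $S_r$ is the radial action in the layer.

After division by $\hbar$, the Schrödinger equation becomes

$$\big[-i\partial_\tau+\varepsilon f'(s)D_s+\hbar B_s\big]u=0,\qquad s=s(\tau,E-i\hbar\partial_\tau),\tag{19}$$

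with Weyl ordering and up to corrections of relative order $\hbar^2$ in the coefficients. We expand $u=u_0+\hbar u_1+\dots$ and obtain

$$i\partial_\tau u_0=\varepsilon f'(s(\tau))\,D_{s(\tau)}\,u_0 .\tag{20}$$

This has the form of the weak-coupling equation (5), although $\varepsilon$ is now fixed. The spinor has been replaced by a spinor field on the whole equipotential. Each $u_n$ solves the same equation, with a source obtained by differentiating the preceding terms. Each order in $\hbar$ costs at most two derivatives.

Since $f'\,d\tau=-dq$, the propagator of (20) through the layer is the ordered exponential

$$\mathcal U=\mathrm{T}\exp\Big(-i\varepsilon\int_{-p_0}^{p_0}D_{s(q)}\,dq\Big),\qquad f(s(q))=E-\tfrac12q^2 .\tag{21}$$

We denote its kernel by $\mathcal K(y,y')$. It does not depend on $\hbar$.

Eq (20) is a symmetric hyperbolic system. Its rays, with wave vector $\eta$, are generated by $\pm\varepsilon f'|\eta_s|$. The rays leaving $y'$ in all directions end on a curve, which we call the *front*. The kernel vanishes outside the domain of influence of $y'$ and is singular only on the front [21]. In two dimensions Huygens' principle does not hold, so that $\mathcal K$ is in general nonzero inside the front.

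**b) Large tangential wave numbers**

The expansion of (19) requires $\hbar\eta^2\ll1$, whereas a kernel involves all wave numbers. We now show that the others do not contribute away from the front.

Restrict the tangential momentum smoothly to $|P|\le\mu_0$, with $\mu_0$ small and fixed. Divide the range $|\eta|>\hbar^{-1/4}$ into dyadic shells $|\eta|\sim1/b$. In each shell put $\mu=\hbar/b\lesssim\mu_0$ and multiply (19) by $b$. The result is a semiclassical system with Planck constant $b$. In the variables $\tilde\zeta=-ib\partial_\tau$ and $\tilde\eta=b\eta$, its principal symbol is

$$\tilde\zeta+\varepsilon f'(s)\,\boldsymbol\sigma\cdot(\mathbf n\times\tilde\eta_s)+\tfrac12\mu|\tilde\eta_s|^2,\qquad s=s(\tau,E+\mu\tilde\zeta),\quad|\tilde\eta|\sim1 .\tag{22}$$

This symbol is smooth in $\mu$ down to $\mu=0$. Wherever $f'$ exceeds a fixed $f_0>0$, its two eigenvalues are uniformly separated. Ordinary ray theory therefore applies there, uniformly in $\mu$: away from the rays the solution is smaller than any power of $b$ [20, 21].

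In the two end zones where $f'<f_0$, the polarizations may mix. There, however, the derivatives of (22) with respect to $y$ and $\tilde\eta$ are $O(f_0+\mu)$. This bounds the displacement in tangential phase space for either polarization. All rays thus end within $O(f_0+\mu_0)$ of the front.

If $y$ is a fixed distance from the front, we choose $f_0$ and $\mu_0$ small compared with that distance. Each shell then contributes less than any power of $b$. Since $b\le\hbar^{1/4}$, their sum is smaller than any power of $\hbar$.

For the remaining wave numbers $|\eta|\lesssim\hbar^{-1/4}$, the expansion of (19) proceeds in powers of $\hbar\eta^2\lesssim\hbar^{1/2}$. The sources for the $u_n$ are singular only on the rays of (20), so every term has a kernel that is smooth off the front. Removing the cutoff in $\eta$ changes these kernels there by less than any power of $\hbar$. We conclude that near normal incidence, and off the front,

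$$\mathcal R(y,y')=e^{iS_r/\hbar-i\pi/2}\,\big[\mathcal K(y,y')+O(\hbar)\big].\tag{23}$$

The same holds for derivatives with respect to $y$ and $y'$.

The phase in (23) does not depend on $y$ or $y'$. A ray arriving normally at $y'$ can therefore leave normally from any point $y$ inside the front, always with the action $S_r$. The kernel is $O(1)$, whereas that of a geometrical reflection is $O(\hbar^{-1})$.

**c) Explicit kernels**

For a plane wall, $\mathcal U=\cos(a|\eta|)-iD\sin(a|\eta|)/|\eta|$ with $a=2\varepsilon p_0$, whatever the profile $f$. The kernel of $\sin(a|\eta|)/|\eta|$ is $(2\pi)^{-1}(a^2-\xi^2)_+^{-1/2}$, where $\xi=y-y'$. Differentiation gives

$$\mathcal K=-\frac1{2\pi}\,\frac{a+\boldsymbol\sigma\cdot(\mathbf n\times\xi)}{(a^2-\xi^2)^{3/2}},\qquad|\xi|<a .\tag{24}$$

This is also the leading term for a curved wall when $a$ and the layer thickness are small compared with the radii of curvature.

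For any shape, $\mathcal K(y,y)$ is a multiple $c$ of the unit matrix. Indeed, time reversal commutes with $D_s$, and $s(q)=s(-q)$, so it maps $\mathcal U$ to $\mathcal U^\dagger$. On the diagonal this reads $\sigma_y\mathcal K^T\sigma_y=\mathcal K$, which forces $\mathcal K$ to be scalar.

If $\Sigma$ is spherical with radius $R$ throughout the domain of influence, then $D_s=(K-1)/(R+s)$. Dividing (12) by twice the area of the sphere, we get

$$c=-\frac{e^{i\vartheta}}{8\pi R^2\sin^2(\vartheta/2)},\qquad\vartheta=\varepsilon\int_{-p_0}^{p_0}\frac{dq}{R+s(q)} .$$

For $R\to\infty$ this tends to $-1/2\pi a^2$, in agreement with (24).

### 5.4 Trace formula

The periodic orbits are now closed sequences of chords and reflections of three types: oblique with $\nu=+1$, oblique with $\nu=-1$, and normal with a jump $y'\to y$. We assign to each reflection a matrix $d$, given by (18) in the oblique cases and by $\mathcal K(y,y')$ in the normal case. Let $N$ be the number of normal reflections, counting repetitions.

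We assume that the orbits in the chosen range of periods do not graze $\Sigma$, that no jump ends on its front, and that the determinants below do not vanish. Parts of phase space without such closed sequences have no stationary point in (2) and can be dropped.

For $N=0$, all factors in $\mathcal T^n$ are ordinary semiclassical operators. The usual stationary-phase calculation [17] yields

$$F_{po}=\frac{\mathrm{tr}\,(d_n\cdots d_1)}{|\det(M_{po}-1)|^{1/2}}\qquad(N=0).\tag{25}$$

The stability matrix and the action are calculated with the Hamiltonian $H_\nu$ selected at each reflection. Orbits that never enter the core are free of MC and contribute as in sec 3.1.

For $N\ge1$, we cut the orbit at its normal reflections into $N$ arcs. Arc $j$ has an action $S_j(y',y)$ and a Maslov index $m_j$, and its kernel has the form (17) times its spin matrices. By (23), the factors joining the arcs vary slowly. The integrals over the two ends of each arc are therefore stationary when

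$$P=-\partial_yS_j=0,\qquad P'=\partial_{y'}S_j=0 .$$

These are four conditions on four coordinates, so the arcs are in general isolated.

Let $X_j$ be the $4\times4$ Hessian of $S_j$, with $\iota_j$ negative eigenvalues. Define the $2\times2$ block $Q_j=(\partial P'/\partial y)_{P=0}$ of the stability matrix of the arc. Eliminating $\delta y'$ from $\delta P=0$ gives

$$Q_j=S_{y'y}-S_{y'y'}S_{yy'}^{-1}S_{yy},\qquad|\det X_j|=|\det S_{yy'}|\,|\det Q_j| .$$

The integration over both ends thus produces

$$\frac{|\det S_{yy'}|^{1/2}}{2\pi i\hbar}\,\frac{(2\pi\hbar)^2\,e^{i\pi(4-2\iota_j)/4}}{|\det X_j|^{1/2}}=\frac{2\pi\hbar\;e^{-i\pi(\iota_j-1)/2}}{|\det Q_j|^{1/2}} .\tag{26}$$

If the ends of an arc are conjugate, a mixed representation gives the same modulus. Including the phase $-\pi/2$ from (23), we arrive at

$$\boxed{\;F_{po}=\frac{(2\pi\hbar)^N\,\mathrm{tr}\,(d_n\cdots d_1)}{\prod_{j=1}^N|\det Q_j|^{1/2}},\qquad\sigma_{po}=\sum_{j=1}^N(m_j+\iota_j)\qquad(N\ge1).\;}\tag{27}$$

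The action is $S_{po}=\sum_jS_j+NS_r$.

Eqs (3), (25) and (27) form the trace formula at fixed $\varepsilon$. It gives the leading term for each orbit. The corrections are of relative order $\hbar$ if all reflections are normal, and $O(s_\hbar+\hbar^{1/3})$ otherwise. The latter bound decreases slowly: for $f'\sim e^{-1/s}$ one has $s_\hbar\sim1/|\ln\hbar|$. Terms with $N\ge1$ can be smaller than the corrections to terms with $N=0$, but are distinguished from them by their actions and periods.

Two consequences bear on the questions raised in [6]. First, the sum is not confined to orbits of $H_+$ and of $H_-$ separately. All sequences of signs occur, and each chord between oblique reflections carries a spin overlap of modulus $\cos(\beta/2)$. Here $\beta$ is the angle between the spin directions at its two ends. For an orbit in a mirror plane, $\mathbf e$ is perpendicular to that plane and the overlaps have modulus 0 or 1. Only orbits with a fixed spin direction survive. This is the diabatic rule proposed by Frisk and Guhr [5], now supplied with amplitudes.

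Second, a self-retracing orbit reverses its motion at two normal reflections per period. Its amplitude is finite and is given by (27) with $N=2$.

## 6 Diameter orbits from weak to strong coupling

### 6.1 Strong coupling

Consider a chord of length $\ell_0$ that meets $\Sigma$ normally at both ends, where the curvature matrices are $W_1$ and $W_2$. In common transverse coordinates,

$$\ell\simeq\ell_0+\frac{|y_1-y_2|^2}{2\ell_0}-\tfrac12\,y_1\!\cdot W_1y_1-\tfrac12\,y_2\!\cdot W_2y_2 ,$$

so that

$$X=\frac{p_0}{\ell_0}\begin{pmatrix}1-\ell_0W_1&-1\\-1&1-\ell_0W_2\end{pmatrix}.\tag{28}$$

With $\Delta=\det(W_1+W_2-\ell_0W_1W_2)$, we have $\det X=p_0^4\Delta/\ell_0^2$ and $|\det Q|=p_0^2|\Delta|$. The Maslov factor per period is $(-1)^\iota=\mathrm{sign}\,\Delta$. Both jumps have zero length, so the spin matrices are the scalars $c_1$ and $c_2$ of sec 5.3. Eq (27) gives

$$\delta g_{dia}(E)\simeq\frac{2T}{\pi\hbar}\,\mathrm{Re}\sum_{k\ge1}\left[\frac{(2\pi\hbar)^2\,c_1c_2}{p_0^2\,\Delta}\;e^{iS/\hbar}\right]^k,\tag{29}$$

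where $S=2p_0\ell_0+2S_r$ and $T=dS/dE$. When (24) applies, the factor multiplying $e^{iS/\hbar}$ is simply $\hbar^2/(p_0^2a^4\Delta)$.

### 6.2 The crossover

Eq (29) diverges as $\varepsilon\to0$, where the front shrinks to a point. The transition to the WCL takes place at $\varepsilon=O(\hbar^{1/2})$, and we now derive it for the primitive orbit.

In this regime $y$ and $P$ are $O(\hbar^{1/2})$. Both $\varepsilon D_s$ and $\hbar B_s$ in (19) are of order one, and their coefficients can be frozen on the axis with an error $O(\hbar^{1/2})$. Apart from its WKB factor, reflection $j$ then becomes multiplication by

$$e^{-iP\cdot\Theta_jP/2\hbar}\int d^2\xi\;\mathcal K_j(\xi)\,e^{-iP\cdot\xi/\hbar},\qquad\Theta_j=\int(1+sW_j)^{-2}\,d\tau .$$

Here $\mathcal K_j$ is the kernel of (21) with frozen coefficients.

In momentum representation, each of the two chords is proportional to $\exp(-iZ\cdot X^{-1}Z/2\hbar)$, with $Z=(P_1,-P_2)$. The total spinless weight is therefore $\exp(-iZ\cdot\tilde X^{-1}Z/\hbar)$, where

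$$\tilde X^{-1}=X^{-1}+\tfrac12\,\mathrm{diag}(\Theta_1,\Theta_2).$$

Its integral over $Z$ gives Gutzwiller's amplitude, which has the modulus

$$|F_0|=\frac{p_0^2}{4\ell_0^2}\,\frac{|\det\tilde X|^{1/2}}{|\det X|}.$$

Including the kernels and completing the square, we find that the spinless amplitude $F_0$ is multiplied by

$$\mathcal M=\iint d^2\xi_1\,d^2\xi_2\;\mathrm{tr}\big[\mathcal K_1(\xi_1)\mathcal K_2(\xi_2)\big]\,\exp\Big(\frac i{4\hbar}\,\Xi\cdot\tilde X\,\Xi\Big),\qquad\Xi=(\xi_1,-\xi_2).\tag{30}$$

The kernels are distributions of compact support, so $\mathcal M$ is finite for every coupling. For a thin layer, $\tilde X=X$, and the kernels are given by (24), understood as a finite part at $|\xi|=a$. The crossover parameter is then $a^2p_0/\hbar\ell_0$.

**Small coupling.** For $\varepsilon\to0$ the kernels become delta functions, and $\mathcal M\to2$ as in the WCL. For a thin layer, the opposite normals at the two ends give the spin trace $2-a^2|P_1-P_2|^2/\hbar^2+\dots$. Using $\langle ZZ^T\rangle=-\frac i2\hbar X$, we obtain

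$$\mathcal M=2-\frac{ia^2p_0}{2\hbar}\,\mathrm{tr}\,(W_1+W_2)+\dots\tag{31}$$

This can be checked independently on a thin-walled sphere of radius $R$. There the phase of the sum over $K$ contains the terms $2\hbar K^2/p_0R-2aK/R$. Replacing the sum with weight $|K|$ by an integral gives the relative correction $-ia^2p_0/\hbar R$, as does (31).

**Large coupling.** Now (30) can be evaluated by stationary phase. The interior point $\Xi=0$ contributes a term of modulus $8(2\pi\hbar)^2|c_1c_2|\,|\det\tilde X|^{-1/2}$. Its Fresnel phase cancels that of the $Z$ integral in $F_0$, and the product reproduces the $k=1$ term of (29).

Stationary points with one or both $\xi_j$ on a front are the nearby orbits with $N=1$ and $N=0$. Thus the single weak-coupling orbit splits into contributions of relative orders $1$, $\hbar$ and $\hbar^2$, of which the last is the diameter itself.

## 7 Summary and conclusions

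We have derived strong-coupling trace formulae for a Thomas interaction that include orbits on the MC surface, for potentials with parallel equipotentials. On such orbits the spin obeys the Dirac equation (20), whose propagator replaces the singular adiabatic amplitude.

For spherical potentials this gives the diameter term (13). It is exact for the oscillator and accounts for the period left unexplained in [6]. For deformed potentials with a flat interior, eqs (25) and (27) cover all nondegenerate orbits, including the self-retracing ones on which both earlier limits fail. Eq (30) connects those limits for the primitive diameter.

Some restrictions remain. Bifurcations, grazing orbits and jumps that end on a front need further uniform approximations. The axial librations of the *deformed* harmonic oscillator are not covered, because its equipotentials are not parallel and its MC surface is not invariant. Nor do we treat the transversal crossings of the Rashba interaction. A numerical comparison with quantum spectra of deformed Woods–Saxon potentials remains to be made.
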